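# Planar Universal Graphs for Series-Parallel Graphs Have Order $n^{\Theta(\log\log\log n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a $K_5$-minor-free graph containing every $n$-vertex $K_4$-minor-free graph as a subgraph must have $n^{\Omega(\log\log\log n)}$ vertices. This gives a negative answer to a question of Bastide, Esperet, Groenland, Hilaire, Rambaud, and Wesolek (2025), which was the last open case of a problem of Bergold, Iršič, Lauff, Orthaber, Scheucher, and Wesolek (2024).

The bound is tight up to the constant in the exponent. A planar graph of order $n^{O(\log\log\log n)}$ containing all these graphs is constructed, where the best previous $K_5$-minor-free construction had order $n^{O(\log n)}$.

The same methods determine how the order depends on the treewidth of the universal graph. It is $n^{\Theta(\log\log n)}$ for treewidth 3 and $n^{\Theta(\log\log\log n)}$ for treewidth 4. Hence the known polynomial construction of treewidth 5 has the least possible treewidth.

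## 1 Context

### 1.1 Universal graphs and their significance

A graph is universal for a family if it contains every member of the family as a subgraph. Complete graphs are universal, so the question is how much of the structure of the family a small universal graph can keep. For countable graphs this goes back to Ulam. Pach [Pac81] proved that no countable planar graph contains all countable planar graphs. Huynh, Mohar, Šámal, Thomassen, and Wood [HMŠ+21] proved that every countable graph containing them all has an infinite clique minor.

For finite graphs, polynomial order takes the place of countability. Bergold et al. [BIL+24] asked whether, for each $t$, all $n$-vertex $K_t$-minor-free graphs are contained in one $K_{t+1}$-minor-free graph of polynomial order.

### 1.2 Related work

The smallest tree containing all $n$-vertex trees has order $n^{\Theta(\log n)}$ [GL68, CGC81], but an outerplanar graph of polynomial order contains them all [BIL+24]. The answer for $t=3$ is therefore positive. Bastide et al. [BEG+25] proved that a graph excluding a fixed minor and containing all $n$-vertex planar graphs has exponential order. The answer for every $t\ge5$ is therefore negative.

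This leaves $t=4$: the series-parallel graphs, or graphs of treewidth at most 2. We call a graph *$n$-universal* if it contains every such graph with at most $n$ vertices as a subgraph. The following bounds are in [BEG+25].

- An $n$-universal graph of treewidth 2 has order $2^{\Omega(n)}$.
- There is one of treewidth 3, hence $K_5$-minor-free, of order $n^{O(\log n)}$.
- There is one of treewidth 5, hence $K_7$-minor-free, of polynomial order.

The second construction builds on a planar graph of order $n^{O(\log n)}$ that contains all $n$-vertex outerplanar graphs [BIL+24]. Bastide et al. ask whether a $K_5$-minor-free $n$-universal graph of polynomial order exists and, if not, whether a $K_6$-minor-free one does [BEG+25, Problem 6.2].

### 1.3 Our contributions

Firstly, we answer the question about $K_5$, with matching bounds.

**Theorem 1.** *Every $K_5$-minor-free $n$-universal graph has order $n^{\Omega(\log\log\log n)}$. There is a planar $n$-universal graph of order $n^{O(\log\log\log n)}$.*

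Secondly, we close the gap between treewidth 2 and treewidth 5.

**Theorem 2.** *The least order of an $n$-universal graph of treewidth at most 3 is $n^{\Theta(\log\log n)}$. For treewidth at most 4 it is $n^{\Theta(\log\log\log n)}$.*

Both theorems come from studying squares of paths, which we call zigzags. Suppose a short zigzag joins two given edges of a $K_5$-minor-free graph. Then any other zigzag between those edges has a choice of route in only a few places. Consequently, one part of a small universal graph can serve only a polynomial range of zigzag lengths. There are about $\log\log n$ such ranges, and a choice among them is paid for at each of about $\log n$ levels of recursion.

Two questions remain open. We settle the question about $K_6$ only for universal graphs of treewidth at most 4. Also, our lower bounds use graphs that are not outerplanar, so for outerplanar graphs we improve only the upper bound of [BIL+24].

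## 2 Zigzags and decompositions

All graphs are finite and simple, and $\lg$ is the binary logarithm.

### 2.1 Pages and zigzags

A *2-tree* is obtained from a triangle by repeatedly adding a vertex adjacent to both ends of an existing edge. A graph with at least three vertices is $K_4$-minor-free if and only if it is a spanning subgraph of a 2-tree [WC83]. Every 2-tree is 2-connected, and gluing two 2-trees along an edge gives a 2-tree.

A *page* on an edge $xy$ consists of a new vertex $z$ adjacent to $x$ and $y$, together with any number of pages on $xz$ and on $yz$, whose sets of new vertices are disjoint. Its *size* is its number of new vertices. Every 2-tree has an edge that lies in just one triangle, and it is a page on that edge.

A *zigzag* in a graph is a sequence $v_0,\dots,v_m$ of distinct vertices, with $m\ge3$, such that all pairs $v_iv_{i+1}$ and $v_iv_{i+2}$ are edges. We also regard it as the 2-tree formed by those edges. Its *links* are the pairs $(v_i,v_{i+1})$, and it goes *from* its first link *to* its last link. Its *inner* vertices are $v_2,\dots,v_{m-2}$. The vertices of even index and those of odd index form two disjoint paths, its *rails*.

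**Proposition 3.** *Let $Z$ be a zigzag.*

*(a) Let $I$ be a non-empty set of inner vertices. The link just before the first vertex of $I$ and the link just after the last vertex of $I$ consist of four distinct neighbours of $I$ outside $I$.*

*(b) A set that meets every path of $Z$ from its first link to its last link contains a link.*

*Proof.* Part (a) is immediate. For (b), if the set contains no link, then the remaining vertices, taken in order, form such a path. ∎

### 2.2 Two types of tree decompositions

In a tree decomposition, the *adhesion set* of a tree edge is the intersection of the bags at its ends. It meets every connected subgraph that meets bags on both sides of that tree edge. We also use the following consequence of the Helly property of subtrees: if every vertex of a clique occurs in some bag on a path $P$ of the tree, then one bag on $P$ contains the whole clique.

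A decomposition has *type A* if all adhesion sets have at most three vertices and, in the subgraph induced by any bag, every edge lies in at most two triangles. It has *type B* if all bags have at most five vertices and all adhesion sets at most four.

**Proposition 4.** *Every $K_5$-minor-free graph has a decomposition of type A. Every graph of treewidth at most 3 has one of type A with bags of size at most four. Every graph of treewidth at most 4 has one of type B.*

*Proof.* Wagner's theorem [Wag37] (see [Die17, Theorem 7.3.4]) states that every edge-maximal $K_5$-minor-free graph with at least four vertices is obtained by recursively pasting, along triangles and edges, plane triangulations and copies of a certain triangle-free graph on eight vertices. A plane triangulation with a non-facial triangle is itself a pasting of two smaller ones along that triangle. If all triangles are facial, then each edge lies in at most two of them. This gives a decomposition of type A, which remains of type A when edges are deleted.

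For the other two claims, take an optimal decomposition in which no bag contains another. ∎

## 3 Tracks and universal graphs

In this section we prove the upper bounds, for a fixed large $n$. In the spirit of the earlier quasi-polynomial constructions [BIL+24, BEG+25], we embed a path-like part of a 2-tree and treat the rest recursively. The saving comes from steering the path-like part so that large attachments land in few places.

### 3.1 Tracks

A zigzag with $2g+2$ vertices is a chain of $g$ *cells*. Each cell is a zigzag on four vertices, and consecutive cells share a link.

A *track* is obtained from a zigzag with $n$ cells by adding at most one *detour* to each cell. A detour is a zigzag with the same first and last link as the cell and with new inner vertices. A cell together with its detour, if any, is a *switch*.

A *route* through consecutive switches takes either the cell or the detour in each of them, so it is a zigzag. Three consecutive vertices of a cell or a detour form a *track triangle*, whose *centre* is the middle vertex. A pair $(g,D)$ with $1\le D\le g\le n$ is *feasible* if every interval of $D$ consecutive switches has a route with exactly $2g+2$ vertices.

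**The narrow track.** Here every detour has five vertices. Each switch is then $K_5$ minus an edge, so the track has treewidth 3. A pair is feasible whenever $D\le g\le 3D/2$.

**The planar track.** Number the switches consecutively as $8u+v$, where $u\ge1$ and $0\le v\le7$. Let $r=8\nu+v$, where $2^\nu$ is the largest power of two dividing $u$. Switch $8u+v$ has a detour of $1+2^r$ cells if $2^r\le n$, and no detour otherwise.

The rails of a cell and the rails of its detour join the same pairs of vertices. A switch with a detour is therefore a triangulated annulus, and every switch has a plane drawing in which all its track triangles are faces. Deleting the last link of a switch leaves a graph of treewidth at most 2. Switches are glued along edges, so the track is planar and has treewidth at most 4.

**Proposition 5.** *There is an absolute constant $D_0\ge 2$ such that, for the planar track, a pair with $1\le D\le g\le n$ is feasible if $g=D$, or if $D\ge D_0$ and $g\le D^7$.*

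*Proof.* If $g=D$, take no detours. Otherwise, an interval of $D$ switches contains all eight switches $8u+v$ for at least $D/8-2$ consecutive values of $u$. Let $2^p$ be the largest power of two not exceeding $D/8-2$. Then all exponents $r<8p$ occur in the interval, and $2^{8p}>(D/16-1)^8\ge D^7$ for large $D$. Choose detours according to the binary expansion of $g-D$. ∎

### 3.2 Placement

Binary trees are ordered, and each of their nodes has zero or two children. We use a theorem of Gilbert and Moore [GM59]: for positive weights $w_1,\dots,w_g$ with sum $W$, there is a binary tree with $g$ leaves whose $i$-th leaf has depth at most $\lg(W/w_i)+2$.

**Lemma 6 (Placement).** *For each of the two tracks there are a number $K$ and sets $\mathcal A_0\subseteq\mathcal A_1\subseteq\cdots$ of track triangles, with $|\mathcal A_j|\le K^{j+1}$, that have the following property. For every binary tree with $g\le n$ leaves and height at most $\lg n+2$, there is a route of $g$ cells from the first link of the track such that, if the $i$-th leaf has depth $j$, then both triangles of the $i$-th cell of the route are in $\mathcal A_j$.*

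*One can take $K=O(\log\log n)$ for the planar track and $K=(\log n)^{O(1)}$ for the narrow track.*

The proof is in Appendix A.

### 3.3 The universal graph

Write $(a;b,c)$ for a triangle with centre $a$. To *subdivide* it, add a vertex $x$ adjacent to $a$, $b$, and $c$. Its two *children* are $(a;b,x)$ and $(a;x,c)$.

The *skeleton* is obtained from a track by subdividing every track triangle, then its children, and so on, to depth $\lceil\lg n\rceil+2$. It has $O(n^3)$ vertices and obeys the same treewidth bound as the track. For the planar track it is planar, because each switch can be subdivided inside its own faces before the switches are glued.

A triangle at depth $i$ below a track triangle that first appears in $\mathcal A_j$ has *level* $i+j$. At most $(2K)^{j+1}$ triangles have level at most $j$.

For $h\ge1$ we define a graph $H_h$ with a root edge.

1. Take two copies of the skeleton and identify their first links, in opposite directions. This edge is the root.
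2. For every $1\le i<h$ and every edge of every triangle of level at most $h-i+5$ in either copy, glue $2^{h-i+1}$ copies of $H_i$ to that edge by their roots.

Gluing along edges preserves planarity and the treewidth bound.

**Lemma 7.** *Every page of size less than $2^h$ and at most $n$ embeds in $H_h$, with its base edge mapped to the root in either prescribed direction.*

*Proof.* We use induction on $h$ and the heavy-path method [ST83].

Start with the base edge $e_0$ and the triangle $\Delta_1$ on it. Among the pages on the other two edges of $\Delta_1$, choose a largest one. Call its base edge $e_1$ and its first triangle $\Delta_2$, and continue in the same way. When the process stops at $\Delta_m$, let $e_m$ be either new edge of $\Delta_m$.

The pages passed over are *light*, and each has size less than $2^{h-1}$. Let the weight of $\Delta_i$ be one plus the total size of the light pages on its two new edges. The total weight $W$ is the size of the page.

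The *pivot* of $\Delta_i$ is the common end of $e_{i-1}$ and $e_i$. Split $\Delta_1,\dots,\Delta_m$ into maximal runs with a common pivot, and let $u_1,\dots,u_t$ be these pivots. Define $u_0$ and $u_{t+1}$ by $e_0=u_0u_1$ and $e_m=u_tu_{t+1}$. The $i$-th run is a *fan*: a path from $u_{i-1}$ to $u_{i+1}$ whose vertices are all adjacent to $u_i$. The vertices $u_i$ and the internal vertices of these paths are all distinct.

Group the fans into consecutive pairs, with the last fan possibly alone. Apply Lemma 6 to a Gilbert–Moore tree for the weights of the groups. Map $u_0,\dots,u_{t+1}$ in order to the resulting route, in the copy of the skeleton that has the required direction. Each fan now has its own track triangle $(u_i;u_{i-1},u_{i+1})$.

Next, take a Gilbert–Moore tree for the triangles of each fan. Each internal node splits a subpath of the fan at a vertex. Map that vertex to the subdividing vertex of the corresponding triangle of the skeleton. This embeds $\Delta_1,\dots,\Delta_m$. Adding the two depth bounds, a triangle of weight $w$ lands on a triangle of level at most $\lg(W/w)+4$.

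A light page with size in $[2^{i-1},2^i)$ therefore hangs on an edge of a triangle of level at most $h-i+5$. There are at most $2^{h-i+1}$ such pages. By induction, each embeds in its own copy of $H_i$. ∎

Step 2 uses at most $6(2K)^{h-i+6}2^{h-i+1}\le K_1^{h-i}$ copies of $H_i$, for some $K_1=K^{O(1)}$. Hence
$$|V(H_h)|\le Cn^3+\sum_{i=1}^{h-1}K_1^{h-i}\,|V(H_i)|$$
for an absolute constant $C$. By induction, $|V(H_h)|\le Cn^3(2K_1)^h$.

For $h=\lceil\lg n\rceil$, the graph $H_h$ is $n$-universal and has order $n^{O(\log K)}$. The planar track gives a planar graph of treewidth at most 4 and order $n^{O(\log\log\log n)}$. The narrow track gives treewidth 3 and order $n^{O(\log\log n)}$. This proves the upper bounds in Theorems 1 and 2.

## 4 Lower bounds via structural theorems

The lower bounds rest on two structural theorems. The first confines large attachments to a few edges. The second limits the lengths of zigzags between those edges.

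### 4.1 Localisation theorem

A *book* on an edge $ab$ consists of nine disjoint copies of a 2-tree, called its *bodies*, which avoid $a$ and $b$. Each body has an edge $zz'$ that is joined to $ab$ by the edges $az$, $bz$, and $bz'$. Attaching a book to an edge of a 2-tree gives a 2-tree.

**Theorem 8 (Localisation).** *Let $U$ have $N$ vertices and a decomposition of type A or B, and let $\kappa\ge1$. There are at most $3\kappa$ vertex sets, called regions, each of size at most $N/\kappa$, and at most $44\kappa$ edges, called special, with the following property. Every book in $U$ on a non-special edge has a body with all but at most one of its vertices in a single region.*

The proof is in Appendix B.

### 4.2 Rigidity theorem

**Theorem 9 (Rigidity).** *Let $U$ have a decomposition of type A or B, and let $Q$ be a zigzag in $U$ with $q$ vertices, from $f$ to $f'$.*

*(a) If $U$ has treewidth at most 3, then every zigzag from $f$ to $f'$ has at most $16q$ vertices.*

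*(b) One can assign to each pair $c,c'$ of ordered edges a set $R_Q(c,c')$ of at most six integers, so that the following holds. Let $v_0,\dots,v_m$ be a zigzag from $f$ to $f'$. Let $\ell\ge5$ and $M\ge30q$ be integers with $M\ell<m$, and put $c_i=(v_{i\ell},v_{i\ell+1})$. Then $\ell\in R_Q(c_i,c_{i+1})$ for some $1\le i<M$.*

The proof is in Appendix C.

### 4.3 A hard distribution

Let $\mathcal C$ be one of three classes: the $K_5$-minor-free graphs, the graphs of treewidth at most 4, or the graphs of treewidth at most 3. Each is closed under taking subgraphs.

**Proposition 10.** *Let $\gamma\ge1$ be an integer and let $\varepsilon=1/(12\cdot432^\gamma)$. There are a number $n_0$ and, for each $n\ge3$, a random 2-tree $G_n$ with at most $n$ vertices, such that*
$$\Pr[\,G_n\text{ embeds in }U\,]\le\varepsilon$$
*for every $U\in\mathcal C$ with at most $(n/n_0)^\gamma$ vertices. Moreover, $\lg\lg\lg n_0=O(\gamma)$, and for treewidth at most 3 we have $\lg\lg n_0=O(\gamma)$.*

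*Proof.* We treat the first two classes, and describe the simplification for the third at the end.

**Parameters.** For $M\ge2$, put $\rho(M)=54M^2$ and $\kappa(M)=(108M^2)^\gamma$. Thus $\varepsilon=1/(12\kappa(2))$. Let
$$\Pi=(88\kappa(2))^2,\qquad S=4\Pi/\varepsilon,\qquad \lambda_0=S.$$
For $s=1,\dots,S$, let
$$M_s=30\lambda_{s-1},\qquad L_s=6S\,(88\kappa(M_s))^2,\qquad \lambda_s=2L_s(M_s+2).$$
Finally, let $n_0=3\lambda_S$.

Since $S>10^5$, we have $\lambda_{s-1}<\lambda_s\le\lambda_{s-1}^{10\gamma}$, so $\lambda_S\le S^{(10\gamma)^S}$. As $S=2^{O(\gamma)}$, this gives $\lg\lg\lg n_0=O(\gamma)$.

We proceed by induction on $n$. For $n\le n_0$, let $G_n$ be a triangle; the graph $U$ has at most one vertex and the claim holds. Now let $n>n_0$.

**Random books.** Let $M\in\{2,M_1,\dots,M_S\}$ and $n'=\lfloor n/\rho(M)\rfloor$. Since $\rho(M)\le\lambda_S$, we have $3\le n'<n$.

Draw $M$ independent samples of $G_{n'}$. Take the disjoint union of two copies of each sample, and add edges to make it a 2-tree. An *$M$-book* is a book with this body. Its bodies have at most $18Mn'\le n/(3M)$ vertices in total.

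**The graph $G_n$.** Choose $s$ uniformly from $\{1,\dots,S\}$, and then $\ell$ uniformly from $\{L_s+1,\dots,2L_s\}$. Take a zigzag $v_0,v_1,\dots$ with $\lambda_s$ vertices, called the *spine*.

- Draw a 2-book, and attach a copy to each of the first and last links of the spine.
- Draw an $M_s$-book, and attach a copy to each link $(v_{i\ell},v_{i\ell+1})$ with $1\le i\le M_s$.

The result is a 2-tree with at most $\lambda_s+n/3+n/3\le n$ vertices.

**Books lie on special edges.** Fix $U\in\mathcal C$ with at most $(n/n_0)^\gamma$ vertices. For each $M$, apply Theorem 8 with $\kappa=\kappa(M)$, and call the resulting edges *$M$-special*. Since $n'\ge n/(2\rho(M))$, each region has at most $(n'/n_0)^\gamma$ vertices.

Call an $M$-book *bad* if there is a region whose induced subgraph contains a copy of each of the $M$ samples. By induction and independence, this has probability at most
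$$3\kappa(M)\,\varepsilon^M\le\varepsilon/4,$$
where we used $108M^2\le432^{M-1}$ for $M\ge2$.

A body with one vertex deleted still contains every sample. So if an $M$-book is not bad, then every copy of it in $U$ lies on an $M$-special edge.

**Few values of $s$ are exceptional.** There are at most $\Pi$ pairs $(f,f')$ of ordered 2-special edges. For each pair, take the least $s\in\{1,\dots,S\}$, if there is one, such that some zigzag from $f$ to $f'$ has $\lambda_s$ vertices. Call this $s$ *exceptional*, and fix such a zigzag $Q(f,f')$. The chosen $s$ is exceptional with probability at most $\Pi/S=\varepsilon/4$.

**Few values of $\ell$ are rigid.** Given $s$, call an integer *rigid* if it belongs to $R_Q(c,c')$ for one of the zigzags $Q=Q(f,f')$ and some ordered $M_s$-special edges $c,c'$. There are at most $6\Pi(88\kappa(M_s))^2$ rigid integers. So $\ell$ is rigid with probability at most $\Pi/S=\varepsilon/4$.

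**Conclusion.** Suppose that $G_n$ embeds in $U$, that neither book is bad, and that $s$ is not exceptional. The image of the spine goes from a 2-special edge $f$ to a 2-special edge $f'$. Since $s$ is not exceptional, $Q(f,f')$ has $q\le\lambda_{s-1}$ vertices, and hence $M_s\ge30q$.

All the links that carry $M_s$-books are mapped to $M_s$-special edges. By Theorem 9(b), $\ell$ is rigid. An embedding therefore requires one of four events, each of probability at most $\varepsilon/4$.

**Treewidth at most 3.** Use the same $S$, but put $\lambda_s=17^s$ and $n_0=3\cdot17^S$, and attach only the two 2-books. If the book is not bad and $s$ is not exceptional, then an embedding would give $17^s\le16\cdot17^{s-1}$ by Theorem 9(a), which is false. Here $\lg\lg n_0=O(\gamma)$. ∎

For large $n$, take $\gamma=\lfloor c\lg\lg\lg n\rfloor$, or $\gamma=\lfloor c\lg\lg n\rfloor$ for treewidth at most 3. If the constant $c>0$ is small enough, then $n_0\le\sqrt n$. An $n$-universal graph contains $G_n$ with probability one. If it belongs to $\mathcal C$, it must therefore have more than $n^{\gamma/2}$ vertices. This proves the lower bounds in Theorems 1 and 2.

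## A Placement lemma

*Proof of Lemma 6.* We assign intervals of switches to the nodes of the binary tree, starting from the root. A node with $g$ leaves below it receives $D$ switches, where $(g,D)$ is feasible. The procedure uses a set $\Lambda$ of integers and thresholds $\theta_0\le\theta_1\le\cdots$, specified below for each track.

- The root receives an initial interval whose length is in $\Lambda$.
- At a node of depth $j$ with $g\le\theta_j$, we stop and choose any route of $g$ cells through its interval.
- Otherwise, let the children have $g'\le g''$ leaves. We split the interval, in the order of the children, into parts of lengths $D'$ and $D''=D-D'$, where $D'\in\Lambda\cup\{\lfloor D/2\rfloor\}$.

The chosen routes concatenate to the required route.

Over all binary trees, at most $(4|\Lambda|+4)^{j+1}$ different intervals occur at depth $j$. If we stop at depth $j$, then the interval has at most $\theta_j$ switches, and only detours with at most $2\theta_j$ triangles can be used. The triangles used then lie in a set of size at most $4\theta_j^2$ that depends only on the interval and on $j$.

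Let $\mathcal A_j$ be the union of these sets over all depths up to $j$. A leaf of depth $j$ is covered by a stop at depth at most $j$, and
$$|\mathcal A_j|\le4(j+1)\,\theta_j^2\,(4|\Lambda|+4)^{j+1}.\tag{1}$$
It remains to give splitting rules that maintain feasibility.

**The planar track.** Let $g_0=D_0^4$. Put $\sigma(g)=g$ for $g\le g_0$. For $g>g_0$, let $\sigma(g)$ be the largest number of the form $2^{2^i}$ not exceeding $g^{1/2}$, so that $g^{1/4}<\sigma(g)\le g^{1/2}$. By Proposition 5, $(g,\sigma(g))$ is always feasible.

Let $\Lambda=\{\sigma(g):1\le g\le n\}$, which has $O(\log\log n)$ elements, and let $\theta_j=(3^{j+1}g_0)^{12}$. The root receives $\sigma(g)$ switches, and we split by the rule
$$D'=\min\{\sigma(g'),\lfloor D/2\rfloor\}.$$

We claim that every pair $(g,D)$ at depth $j$ is feasible and satisfies $D=\sigma(g)$ or
$$3^{-j}g^{1/4}\le D\le3^jg^{1/2}.\tag{2}$$
This holds at the root. Consider a node that is split. It has $g>\theta_j>g_0$, so (2) holds in either case. Since $3^{j+1}g_0<g^{1/12}$, we obtain
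$$D/3\ge g_0\,g^{1/6}\qquad\text{and}\qquad D\le g/2\le g''.$$

For the larger child, $D/3\le D''\le D$ and $g/2\le g''\le g$. So it satisfies (2) at depth $j+1$, and it is feasible by Proposition 5.

For the smaller child there is nothing to check if $D'=\sigma(g')$. Otherwise $D/3\le D'<\sigma(g')\le g'$. Then $g'>g_0$, and hence $D'\le (g')^{1/2}$. Again (2) and feasibility follow.

Now (1) gives $K=O(\log\log n)$.

**The narrow track.** Let $\delta=1/(40(\lceil\lg n\rceil+3))$ and $\theta_j=2/\delta$. For $0<x\le1/\delta$, put $\sigma(x)=\lceil x\rceil$. For larger $x$, let $\sigma(x)$ be the ceiling of the least power of $1+\delta$ that is at least $x$. In both cases
$$x\le\sigma(x)\le(1+\delta)x+1.$$
The set $\Lambda=\{\sigma(x):0<x\le n\}$ has $O(\log^2n)$ elements. The root receives $\sigma(0.8g)$ switches, and we split by the rule $D'=\sigma(Dg'/g)$.

We claim that every node of depth $j$ with $g\ge1/\delta$ satisfies
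$$|D/g-0.8|\le2(j+1)\delta\le0.05.$$
This holds at the root. At a split, $D'$ and $D''$ differ from their proportional shares by at most $\delta g'+1$. So the ratio of a child with at least $1/\delta$ leaves differs from that of its parent by at most $2\delta$. This proves the claim, and all these pairs are feasible.

The larger child of a split always has at least $1/\delta$ leaves. A node with $g<1/\delta$ is thus the root or a smaller child. It has $D=\lceil x\rceil$ for some $x\in[0.75g,0.85g]$, so $2g/3\le D\le g$ and it is feasible too.

Now (1) gives $K=(\log n)^{O(1)}$. ∎

## B Localisation theorem

*Proof of Theorem 8.* Root the decomposition tree $T$. The *top* of a vertex of $U$ is the highest node whose bag contains it. The *weight* of a set of nodes is the number of vertices whose tops lie in it.

**Marking.** Repeatedly choose a lowest node whose remaining subtree has weight more than $N/\kappa$, mark it, and discard that subtree. Fewer than $\kappa$ nodes are marked in this way.

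Next, close the marked set under least common ancestors, a standard step (see, for example, [FLMS12]). At most $2\kappa$ nodes are now marked. Call a component of the forest of unmarked nodes a *piece*. Each piece has weight at most $N/\kappa$. It is joined to the rest of $T$ by at most two tree edges, one above and one below, because two edges below would put the least common ancestor of two marked nodes inside the piece.

**Regions.** For each piece, take the set of vertices whose tops lie in it. Merge two such sets whenever their union has size at most $N/\kappa$. At most $2\kappa+1\le3\kappa$ sets remain, and these are the regions.

**Special edges.** Call a tree edge *important* if its lower end is marked, or if its upper end is marked and there is a marked node below it. There are at most $2\kappa$ tree edges of each kind.

An edge of $U$ is special if both its ends lie in the adhesion set of one important tree edge. For type B, every edge within a marked bag is also special. This gives at most $6\cdot4\kappa+10\cdot2\kappa=44\kappa$ special edges.

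**Books on other edges.** Consider a book on a non-special edge $ab$. The nodes whose bags contain both $a$ and $b$ form a subtree $T_{ab}$, which contains no important tree edge. Let $t$ be its highest node. No other node of $T_{ab}$ is marked. Each body has a vertex $z$ adjacent to $a$ and $b$, and this vertex occurs in a bag of $T_{ab}$.

Suppose first that $t$ is unmarked. Then $T_{ab}$ lies in one piece. The adhesion sets of the tree edges leaving that piece have at most eight vertices in total, so one of the nine bodies avoids them. That body is connected and meets a bag of the piece. Hence its vertices occur only in bags of the piece, and it lies in one region.

Suppose now that $t$ is marked. As $ab$ is not special, we are working with a decomposition of type A. At most two of the nine vertices $z$ lie in the bag of $t$. Choose another one. It occurs in a bag of $T_{ab}$ in the subtree of some child $t'$ of $t$.

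The tree edge $tt'$ is not important, so the subtree of $t'$ has no marked node and is a piece. The adhesion set of $tt'$ consists of $a$, $b$, and at most one further vertex, which is not $z$. The body of $z$ is 2-connected, so it stays connected when that further vertex is deleted. All its remaining vertices therefore have their tops in the subtree of $t'$, and they lie in one region. ∎

## C Rigidity theorem

*Proof of Theorem 9.* For the zigzag in part (b), the *$i$-th gap* is $v_{i\ell},\dots,v_{(i+1)\ell+1}$, where $1\le i<M$. Each vertex belongs to at most two gaps.

### Decompositions of type A

Let $V'$ be the set of vertices that lie on zigzags from $f$ to $f'$. Take a path in the decomposition tree from a bag containing $f$ to a bag containing $f'$. Every vertex of $V'$ occurs in a bag on this path. Otherwise an adhesion set of size at most three would cut off a non-empty set of inner vertices of a zigzag, contrary to Proposition 3(a).

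Restrict the bags on the path to $V'$, and repeatedly delete any bag contained in an adjacent one. We obtain a path decomposition of $U[V']$ of type A, with $f$ in the first bag and $f'$ in the last. By Proposition 3(b), each of its adhesion sets contains a link of every zigzag from $f$ to $f'$.

**Claim.** *Each link of $Q$ lies in at most four adhesion sets.*

Suppose that a link $xy$ of $Q$ lies in five of them. We may take them to be consecutive, say $A_1,\dots,A_5$.

Neither of two consecutive adhesion sets contains the other. If one did, the bag between them would have vertices that occur in no other bag. These would have at most three outside neighbours in total, contrary to Proposition 3(a). Hence $A_i=\{x,y,z_i\}$, and the vertices $z_i$ are distinct.

Take a zigzag $Z$ from $f$ to $f'$ through $z_2$. Each $A_i$ contains a link of $Z$, and at most four vertices form a link of $Z$ with $x$ or $y$. So $x$ and $y$ themselves form a link of $Z$.

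Let $I$ be the set of vertices of $Z$ that lie in the two bags between $A_1$ and $A_3$ but not in $A_1\cup A_3$. It contains $z_2$ and consists of inner vertices. All its outside neighbours on $Z$ are in $\{x,y,z_1,z_3\}$. By Proposition 3(a), these four vertices form the link before $I$ and the link after $I$. Since $x$ and $y$ are consecutive, they form one of the two links. So $z_1$ and $z_3$ are adjacent. But $A_2$ separates them, which proves the claim.

It follows that there are at most $4(q-1)$ adhesion sets and at most $4q$ bags. For treewidth at most 3 we may use bags of size at most four, so $|V'|\le16q$. This proves (a).

Let $J$ be the union of the adhesion sets, so $|J|\le12q$. Every edge of $U[V']-J$ lies in just one bag, and hence in at most two triangles of $U[V']$. A zigzag in $U[V']-J$ that starts with a given link has at most two choices for its third vertex, and no choice afterwards.

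Let $R_Q(c,c')$ be the set of all $\ell$ such that $U[V']-J$ has a zigzag from $c$ to $c'$ with $\ell+2$ vertices. It has at most two elements. The set $J$ meets at most $24q<M-1$ gaps, and any other gap proves (b).

### Decompositions of type B

Let $Z=v_0,\dots,v_m$. The zigzag $Q$ meets at most $2q$ gaps. The other gaps number at least $28q-1$ and form at most $2q+1$ runs. So there are eleven consecutive gaps disjoint from $Q$. Among these, take the unions of gaps 1–3, of gaps 5–7, and of gaps 9–11. They are three disjoint zigzags.

**Return paths.** Let $Y$ be any subzigzag within the eleven gaps. Consider the union of $Q$, the part of $Z$ up to and including the first link of $Y$, and the part of $Z$ from the last link of $Y$ onwards. This union is 2-connected and avoids the inner vertices of $Y$. It therefore contains two disjoint paths from the first link of $Y$ to its last link. We call them *return paths* for $Y$.

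**Crosses.** A *cross* is a pair of disjoint links that lie in a common bag. We show that one of the three zigzags has no cross.

Suppose that they have crosses $(a_1,b_1)$, $(a_2,b_2)$, and $(a_3,b_3)$, with the six links listed in their order along $Z$. Take the two rails from $b_1$ to $a_2$, the two rails from $b_2$ to $a_3$, and two return paths from $a_1$ to $b_3$. These six paths are disjoint. After every bag is made a clique, any two of them are joined by an edge. This gives a $K_6$ minor in a graph of treewidth at most 4, which is impossible.

So let $W=w_0,\dots,w_{3\ell+1}$ be one of the three zigzags that has no cross, and fix its return paths.

**The triangles of $W$ appear in order.** Let $P$ be a path in the decomposition tree from a bag containing the first link of $W$ to a bag containing its last link. Every vertex of $W$ occurs in a bag on $P$, since otherwise Proposition 3(a) would give a cross inside an adhesion set.

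Every bag and every adhesion set on $P$ meets both return paths. So each bag on $P$ contains at most three inner vertices of $W$.

For $2\le i\le3\ell-3$, choose a node $t_i$ of $P$ whose bag contains $w_i$, $w_{i+1}$, and $w_{i+2}$. This bag contains no other inner vertex. The vertex $w_i$ occurs at $t_{i-1}$ and $t_i$ but not at $t_{i+1}$. The vertex $w_{i+2}$ occurs at $t_i$ and $t_{i+1}$ but not at $t_{i-1}$. Hence $t_i$ lies strictly between $t_{i-1}$ and $t_{i+1}$ whenever all three are defined.

**The length of the middle gap.** Put $u=w_\ell$ and $u'=w_{2\ell}$. The vertex $u$ occurs at $t_\ell$ but not at $t_{\ell+1}$, and $u'$ occurs at $t_{2\ell-2}$ but not at $t_{2\ell-3}$. So the subtrees of bags containing $u$ and $u'$ are disjoint. The shortest path $P'$ between them is a subpath of $P$, and it depends only on $u$ and $u'$.

Every edge of $P'$ lies between $t_i$ and $t_{i+1}$ for some $\ell\le i\le2\ell-3$, and every such $i$ occurs. The adhesion set of this edge has at most four vertices. It therefore consists of exactly $w_{i+1}$, $w_{i+2}$, and one vertex of each return path.

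The two rails of $W$ and the two return paths thus partition the union of the adhesion sets of $P'$ into four classes. (Here the rail classes consist of the vertices $w_{\ell+1},\dots,w_{2\ell-1}$, split by parity.) Each adhesion set has one vertex in each class.

Consecutive adhesion sets lie in a common bag of size at most five, so they share at least three vertices. Starting from the first adhesion set, the class of each new vertex is therefore forced. So there is only one partition with this property, and it depends only on $u$ and $u'$. Two of its classes have total size $\ell-1$.

For ordered edges $c$ and $c'$ with first vertices $u$ and $u'$, define $R_Q(c,c')$ as follows. If such a partition exists, it consists of the numbers $1+|X|+|X'|$, where $X$ and $X'$ are distinct classes. Otherwise it is empty. This set has at most six elements, and for the middle gap of $W$ it contains $\ell$. ∎
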